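# A short proof of almost sure convergence to the initial data for periodic NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eceizabarrena and Merino proved that the solution of the quintic NLS on $\mathbb T^2$, with Gaussian data of any positive regularity, almost surely converges almost everywhere to its datum as $t\to0$. We give a short proof, including the construction of the solution. It uses translation invariance, Gronwall's inequality, the chain rule in $H^k$ and Gaussian concentration. It gives uniform convergence with a Hölder rate, in every dimension and for every smooth nonlinearity vanishing at the origin.

## 1. Introduction

Give $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ its normalized measure. Let $\alpha>0$, and let $(g_n)$ be independent standard complex Gaussians. We consider

$$
i\partial_tu+\Delta u=F(u),\qquad u(0)=f:=\sum_{n\in\mathbb Z^d}\frac{g_n}{\langle n\rangle^{d/2+\alpha}}\,e^{in\cdot x}. \tag{1}
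$$

Almost surely, $f\in H^s$ exactly when $s<\alpha$. A *solution* on a compact interval $I\ni0$ is a function $u\in C(I;L^2)$, with $F(u)\in L^1(I\times\mathbb T^d)$, that satisfies (1) in the sense of distributions. Equivalently, Duhamel's formula holds for each Fourier coefficient.

### Previous results

For deterministic data in $H^s(\mathbb T^d)$, the linear evolution converges almost everywhere to its datum if $s>d/(d+2)$; see Compaan, Lucà and Staffilani [CLS] and the references there. For $d\ge2$, Cen, Gao and Zhang [CGZ] showed that this fails if $s<d/(d+2)$.

For the random data (1) and every $\alpha>0$, [CLS] proved almost sure uniform convergence for the linear equation. They also proved almost sure a.e. convergence for the Wick-ordered cubic equation on $\mathbb T^2$. The best previous result I know for the quintic equation is the following.

> **Theorem** (Eceizabarrena–Merino [EM, Theorem 1.1]). Let $d=2$, $F(u)=\pm|u|^4u$ and $\alpha>0$. Almost surely, the solution of (1) satisfies $\lim_{t\to0}u(t,x)=f(x)$ for almost every $x$.

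Their proof constructs the solution in the form

$$
e^{i\Theta(t)}\big(e^{it\Delta}f+D\big),\qquad \Theta\ \text{real},\quad D\in X^{s,b},\quad s,b>\tfrac12, \tag{2}
$$

where $X^{s,b}$ is Bourgain's space. This requires almost half a derivative of nonlinear smoothing. They obtain it from a gauge transform, a decomposition into eleven resonance types, lattice point counting and random tensor estimates. They explain why this method cannot reach all $\alpha>0$ for higher powers or dimensions, and conjecture that the result holds for every odd power [EM, Remark 1.4].

Almost sure local existence is known for much rougher data. Deng, Nahmod and Yue [DNY1, DNY2] treat Wick-ordered odd powers $p$, reaching $\alpha>-1/(p-1)$ with their theory of random tensors. Luo [L] treats non-algebraic powers slightly below the deterministic critical regularity. The main theorems of these papers do not address pointwise convergence.

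### Results

**Theorem 1.** *Let $d\ge1$, $\alpha>0$ and $0<\beta<\min(\alpha,1)$. Let $F:\mathbb C\to\mathbb C$ be $C^\infty$ in the real sense, with $F(0)=0$. Almost surely there are $T>0$, $R<\infty$ and a solution $u$ of (1) on $[-T,T]$ such that*

$$
|u(t,x)-u(t',x')|\le R\,\big(|t-t'|^{1/2}+|x-x'|\big)^{\beta} \tag{3}
$$

*for all $t,t'\in[-T,T]$ and $x,x'\in\mathbb T^d$. It is the only bounded solution on this interval. In particular,*

$$
\sup_{x\in\mathbb T^d}|u(t,x)-f(x)|\le R|t|^{\beta/2}\longrightarrow0\qquad(t\to0).
$$

**Corollary 2.** *Let $d=2$, $F(u)=\pm|u|^4u$ and $\alpha>0$. Almost surely, the solution of Theorem 1 is unique in $L^4_tL^\infty_x$, and every solution of the form (2) coincides with it near $t=0$. Hence the theorem of Eceizabarrena and Merino holds, and the convergence is uniform in $x$.*

The main novelty is the proof. Theorem 1 needs no renormalization, multilinear expansion, counting, random tensors, maximal estimates or Strichartz estimates. The classical $L^4$ Strichartz estimate appears only in Corollary 2, to check that our solution is the one considered in [EM]. No result of [EM] is used, and their smoothing estimate is neither needed nor reproved.

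The conclusion is also stronger. Convergence is uniform and has a rate, and all dimensions and odd powers are covered. This proves the conjecture mentioned above.

### The idea

Cut off $F$ at large values, so that the flow is Lipschitz on $L^2$. We must then show that the solution stays bounded for a short time.

To estimate the solution at frequency $N$, split the datum at a slightly lower frequency $K=N^\theta$, and translate the high part by $h\in\mathbb T^d$. Two things happen.

* The average over $h$ of the resulting solutions is as smooth as the low part of the datum. It is therefore negligible at frequency $N$ (Lemma 3).
* The translation barely changes the solution at frequency $N$. At each point, the change has mean zero and is a Lipschitz function of the high Gaussians, with constant about $N^{d/2}K^{-d/2-\alpha}$. This is a negative power of $N$ (Lemma 4).

The first statement needs an $L^\infty$ bound for all the translated problems. We therefore run the continuity argument for all translates of all frequency blocks at once.

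Conditioning on low frequencies to exploit the independence of high ones is an idea of Bringmann [Br] and of [DNY1]. Truncating the nonlinearity is a standard device. Bounding a random supremum on a net goes back to Salem and Zygmund; see [K].

## 2. Tools and set-up

Write $\tau_h\phi(x)=\phi(x+h)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\mathbb T^d)}$. We use three textbook facts.

**Bernstein's inequalities.** If $\phi$ has frequencies in $|n|\le N$, with $N\ge1$, then

$$
\|\phi\|_\infty\le CN^{d/q}\|\phi\|_q\quad(q\ge1),\qquad \|\nabla\phi\|_\infty\le CN\|\phi\|_\infty .
$$

We let $\mathrm{Id}=\sum_{j\ge0}P_j$ be the usual smooth Littlewood–Paley decomposition. Thus $P_0$ localizes to $|n|\le2$, and $P_j$ to $2^{j-1}\le|n|\le2^{j+1}$ for $j\geq 1$. The $P_j$ are uniformly bounded on $L^2$ and $L^\infty$.

**Moser's inequality** (see [T, Appendix A]). If $G:\mathbb C\to\mathbb C$ is smooth, $G(0)=0$ and $k\ge1$ is an integer, then

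$$
\|G(\phi)\|_{H^k}\le C(G,d,k,A)\,\|\phi\|_{H^k}\qquad\text{whenever }\|\phi\|_\infty\le A. \tag{4}
$$

This follows from the chain rule, Hölder's inequality and the Gagliardo–Nirenberg bound $\|\nabla^i\phi\|_{2k/i}\le C\|\phi\|_\infty^{1-i/k}\|\phi\|_{H^k}^{i/k}$.

**Gaussian concentration** [BLM, Theorem 5.6]. Let $\xi$ be a complex-valued function of finitely many $g_n$. If $\xi$ has mean zero and is $\sigma$-Lipschitz for the Euclidean norm, then

$$
\mathbb P(|\xi|>\lambda)\le4e^{-\lambda^2/(4\sigma^2)}\qquad(\lambda>0). \tag{5}
$$

By the union bound, any finite family $(\xi_p)_{p\in\mathcal N}$ of variables obeying (5) satisfies

$$
\mathbb E\max_{p\in\mathcal N}|\xi_p|\le C\sigma\sqrt{\log(2|\mathcal N|)}. \tag{6}
$$

### The data

Since $\beta<\alpha$, we can fix $\theta\in(0,1)$ close to $1$, and then a large integer $k$, such that

$$
\gamma:=\theta\Big(\frac d2+\alpha\Big)-\frac d2>\beta,\qquad (1-\theta)k\ge\frac d2+\beta. \tag{7}
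$$

Put $K_\ell=2^{\theta\ell}$. Write $f=\sum_{\ell\ge0}f_\ell$, where $f_0$ contains the modes $|n|\le1$, and $f_\ell$ contains the modes $K_{\ell-1}<|n|\le K_\ell$ for $\ell\ge1$.

Each $f_\ell(x)$ is a centered Gaussian of variance at most $CK_\ell^{-2\alpha}$. Bernstein's inequality gives

$$
\mathbb E\|f_\ell\|_\infty\le CK_\ell^{d/q}\big(\mathbb E\|f_\ell\|_q^q\big)^{1/q}\le C_qK_\ell^{d/q-\alpha},
$$

which is summable when $q$ is large. So $f$ is almost surely continuous, and the events

$$
\Omega_A=\Big\{\sum_\ell\|f_\ell\|_\infty\le A-1\Big\},\qquad A=2,3,\dots,
$$

have a union of probability one. **We fix $A$ and prove Theorem 1 almost surely on $\Omega_A$.** Expectations are always taken over the whole probability space.

For a sequence $y=(y_0,y_1,\dots)$ of points of $\mathbb T^d$, define

$$
f^y=\sum_{\ell\ge0}\tau_{y_\ell}f_\ell,\qquad f^y_{\le j}=\sum_{\ell\le j}\tau_{y_\ell}f_\ell,\qquad f^y_{>j}=f^y-f^y_{\le j}.
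$$

On $\Omega_A$ we have $\|f^y\|_\infty\le A-1$ for every $y$.

### The approximate flow

Choose a smooth compactly supported $G:\mathbb C\to\mathbb C$ equal to $F$ on $\{|z|\le A\}$. For $M\in\mathbb N$, let $S_M$ be the Fejér mean, with multiplier $\prod_{i=1}^d(1-|n_i|/M)_+$. It has finite rank and is a contraction on $L^2$ and $L^\infty$.

For $\phi\in L^2$, let $\Phi_t\phi=\Phi^M_t\phi$ be the solution of

$$
i\partial_tu+\Delta u=S_MG(u),\qquad u(0)=S_M\phi. \tag{8}
$$

This is an ODE in the range of $S_M$, with a smooth and globally Lipschitz vector field. Its flow is therefore global and smooth. Moreover, $\Phi_tf^y$ depends on only finitely many $g_n$ and $y_\ell$, so the suprema below are measurable.

From now on $|t|\le1$. **Constants $C$ may depend on $d,\alpha,\beta,F,A$, but never on $M$, $j$ or the sample point.**

The flow commutes with translations, and $\Phi_t0=0$. Since $e^{it\Delta}$ is unitary and $G$ is Lipschitz, Duhamel's formula and Gronwall's inequality give

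$$
\|\Phi_t\phi-\Phi_t\psi\|_2\le C\|\phi-\psi\|_2 .
$$

Bernstein's inequality and equation (8) then yield

$$
\|P_j(\Phi_t\phi-\Phi_t\psi)\|_\infty\le C2^{jd/2}\|\phi-\psi\|_2, \tag{9}
$$

$$
\|\nabla_{t,x}P_j\Phi_t\phi\|_\infty\le C2^{j(d/2+2)}\|\phi\|_2. \tag{10}
$$

## 3. Two lemmas

The first lemma is deterministic. Its point is that no derivative of $\psi$ appears in the bound.

**Lemma 3 (the average is smooth).** *Let $\phi\in H^k$, $\psi\in L^2$ and $0<T\le1$. Suppose that $\|\Phi_t(\tau_h\phi+\psi)\|_\infty\le A$ for all $h\in\mathbb T^d$ and $|t|\le T$. Then, for $|t|\le T$,*

$$
\Big\|\int_{\mathbb T^d}\Phi_t(\phi+\tau_h\psi)\,dh\Big\|_{H^k}\le C\big(\|\phi\|_{H^k}+\|\psi\|_2\big).
$$

*Proof.* Consider the smooth function $w(t,x,h)=\Phi_t(\tau_h\phi+\psi)(x)$. We measure its regularity in $h$ only, using the norm

$$
\|w\|_*^2=\int_{\mathbb T^d}\|w(x,\cdot)\|_{H^k}^2\,dx=\sum_{n,n'\in\mathbb Z^d}\langle n'\rangle^{2k}|\widehat w(n,n')|^2 .
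$$

Here $n$ and $n'$ are the frequencies in $x$ and $h$, respectively.

The operators $e^{it\Delta}$ and $S_M$ act in $x$ and do not increase this norm. Since $|w|\le A$, we can apply (4) in the variable $h$ for each fixed $x$. This gives $\|G(w(t))\|_*\le C\|w(t)\|_*$. By Duhamel's formula,

$$
\|w(t)\|_*\le\|w(0)\|_*+C\Big|\int_0^t\|w(t')\|_*\,dt'\Big|.
$$

As $w(0,x,h)=S_M\phi(x+h)+S_M\psi(x)$, Gronwall's inequality gives

$$
\|w(t)\|_*\le C\big(\|\phi\|_{H^k}+\|\psi\|_2\big).
$$

The flow commutes with translations, so $\Phi_t(\phi+\tau_h\psi)(x)=w(t,x+h,-h)$. Averaging in $h$ keeps only the diagonal Fourier coefficients:

$$
\int_{\mathbb T^d}w(t,x+h,-h)\,dh=\sum_n\widehat w(t,n,n)\,e^{in\cdot x}.
$$

The $H^k$ norm of this function is at most $\|w(t)\|_*$. ∎

The second lemma controls the effect of translating the high frequencies of the datum. Define

$$
\xi_j(t,x,h,y)=P_j\Big[\Phi_t(f^y)-\Phi_t\big(f^y_{\le j}+\tau_hf^y_{>j}\big)\Big](x),
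$$

and let $\xi_j^*$ be the supremum of $|\xi_j|$ over $|t|\le1$ and all $x,h,y$.

**Lemma 4 (the fluctuation is small).** *For all $j\ge0$, we have $\mathbb E\,\xi_j^*\le C(1+j)2^{-\gamma j}$.*

*Proof.* **One point.** Fix $p=(t,x,h,y)$ and condition on $(g_n)_{|n|\le K_j}$. This freezes $f^y_{\le j}$.

The functions $f^y_{>j}$ and $\tau_hf^y_{>j}$ are independent of the frozen variables. They have the same law, because complex Gaussians are rotation invariant. Hence $\xi_j(p)$ has conditional mean zero.

Changing $(g_n)_{|n|>K_j}$ by a vector of Euclidean length $r$ changes each of these two functions by at most $K_j^{-d/2-\alpha}r$ in $L^2$. By (9), $\xi_j(p)$ is Lipschitz in these variables, with constant

$$
\sigma=C2^{jd/2}K_j^{-d/2-\alpha}=C2^{-\gamma j}.
$$

Thus $\xi_j(p)$ obeys (5) conditionally, and therefore also unconditionally.

**A net.** Fix an integer $\Lambda$ with $\Lambda\theta\beta\ge d/2+2+\gamma$. Set $m=\Lambda j$ and $\delta=1/K_m$. Let $\mathcal N$ be the set of parameters for which

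* each of $t,x,h,y_0,\dots,y_m$ lies in a fixed minimal $\delta$-net of its range;
* $y_\ell=0$ for all $\ell>m$.

Then $|\mathcal N|\le(C/\delta)^{1+d(m+3)}$, so $\log(2|\mathcal N|)\le C(1+j)^2$. By (6),

$$
\mathbb E\max_{p\in\mathcal N}|\xi_j(p)|\le C(1+j)2^{-\gamma j}. \tag{11}
$$

Move an arbitrary parameter $p$ into $\mathcal N$ by changing each of $t,x,h,y_0,\dots,y_m$ by at most $\delta$ and setting the other $y_\ell$ to zero. The $n$-th Fourier coefficients of $f^y$ and of $f^y_{\le j}+\tau_hf^y_{>j}$ change by at most

$$
2\delta|n|\,|\widehat f(n)|\quad\text{if }|n|\le1/\delta,\qquad\qquad 2|\widehat f(n)|\quad\text{if }|n|>1/\delta.
$$

In both cases the change is at most $2(\delta|n|)^\beta|\widehat f(n)|$. So both functions change by at most $2\delta^\beta\|f\|_{H^\beta}$ in $L^2$.

Use (9) for this change, and (10) for the change in $(t,x)$. We obtain

$$
\xi_j^*\le\max_{\mathcal N}|\xi_j|+C2^{j(d/2+2)}\delta^\beta\|f\|_{H^\beta}\le\max_{\mathcal N}|\xi_j|+C2^{-\gamma j}\|f\|_{H^\beta},
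$$

by the choice of $\Lambda$. Since $\beta<\alpha$, we have $\mathbb E\|f\|_{H^\beta}<\infty$. Taking expectations and using (11) proves the lemma. ∎

## 4. Proof of Theorem 1

Recall that $\xi_j^*$ depends on $M$, and set

$$
Z_M=1+\sum_{j\ge0}2^{\beta j}\xi_j^* .
$$

Since $\gamma>\beta$, Lemma 4 gives $\sup_M\mathbb EZ_M<\infty$. By Fatou's lemma,

$$
\liminf_{M\to\infty}Z_M<\infty\qquad\text{almost surely.} \tag{12}
$$

Fix a sample point in $\Omega_A$ at which (12) holds. The rest of the proof is deterministic.

For each $M$, the function

$$
B_M(t)=\sup_y\|\Phi_t^Mf^y\|_\infty
$$

is continuous, being the supremum of a jointly continuous function over finitely many torus variables. Also $B_M(0)\le A-1$. Let $T_M$ be the largest number in $(0,1]$ such that $B_M\le A$ on $[-T_M,T_M]$.

**Step 1: a Hölder bound on $[-T_M,T_M]$.** Fix $y$ and write $v(t)=\Phi_tf^y$. For each $j$, averaging the definition of $\xi_j$ in $h$ gives

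$$
P_jv(t)=P_j\int_{\mathbb T^d}\Phi_t\big(f^y_{\le j}+\tau_hf^y_{>j}\big)\,dh+\int_{\mathbb T^d}\xi_j(t,\cdot,h,y)\,dh. \tag{13}
$$

The last term is bounded by $\xi_j^*\le Z_M2^{-\beta j}$.

For every $h$, the function $\tau_hf^y_{\le j}+f^y_{>j}$ is again of the form $f^{y'}$: add $h$ to $y_0,\dots,y_j$. By the definition of $T_M$, Lemma 3 applies with $\phi=f^y_{\le j}$, $\psi=f^y_{>j}$ and $T=T_M$. Here

$$
\|\phi\|_{H^k}+\|\psi\|_2\le CK_j^k\|f\|_2\le C2^{\theta kj}.
$$

By Bernstein's inequality and (7), the first term on the right of (13) is bounded by $C2^{j(d/2-k)}2^{\theta kj}\le C2^{-\beta j}$. Therefore

$$
\|P_jv(t)\|_\infty\le CZ_M2^{-\beta j}\qquad(j\ge0,\ |t|\le T_M).
$$

Bernstein's inequality, equation (8) and the boundedness of $G$ now give

$$
\|\nabla_x P_jv(t)\|_\infty\le CZ_M2^{(1-\beta)j},\qquad\|\partial_tP_jv(t)\|_\infty\le CZ_M2^{(2-\beta)j}.
$$

Let $|t|,|t'|\le T_M$ and $\rho=|t-t'|^{1/2}+|x-x'|$. Since $0<\beta<1$, these three bounds imply

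$$
|v(t,x)-v(t',x')|\le CZ_M\sum_{j\ge0}2^{-\beta j}\min(1,2^j\rho)\le C_0Z_M\,\rho^\beta, \tag{14}
$$

with $C_0\ge1$ independent of $M$ and $y$.

**Step 2: a lower bound for $T_M$.** Take $t'=0$ and $x'=x$ in (14), and then the supremum over $x$ and $y$. This gives

$$
B_M(t)\le A-1+C_0Z_M|t|^{\beta/2}\qquad(|t|\le T_M).
$$

If $T_M<1$, then by continuity $B_M$ equals $A$ at $T_M$ or at $-T_M$, so $C_0Z_MT_M^{\beta/2}\ge1$. This inequality also holds if $T_M=1$. Hence

$$
T_M\ge(C_0Z_M)^{-2/\beta}.
$$

**Step 3: the limit.** By (12), there are $R<\infty$ and a sequence $M\to\infty$ along which $C_0Z_M\le R$. Put $T=R^{-2/\beta}$, and take $y=0$. Along this sequence, the functions $u_M(t)=\Phi_t^Mf$ satisfy $|u_M|\le A$ and (3) on $[-T,T]\times\mathbb T^d$.

By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a function $u$ satisfying (3). Because $|u_M|\le A$, we have $G(u_M)=F(u_M)\to F(u)$ uniformly. The multiplier of $S_M$ tends to $1$ at each frequency. We may therefore pass to the limit in each Fourier coefficient of

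$$
u_M(t)=e^{it\Delta}S_Mf-i\int_0^te^{i(t-t')\Delta}S_MF(u_M(t'))\,dt'.
$$

Thus $u$ solves (1). Both $u(0)$ and $f$ are continuous, so they agree everywhere.

**Step 4: uniqueness.** If $\tilde u$ is another bounded solution, then $|F(u)-F(\tilde u)|\le L|u-\tilde u|$ for some finite $L$. Duhamel's formula and Gronwall's inequality in $L^2$ give $\tilde u=u$. ∎

## 5. Proof of Corollary 2

Let $d=2$ and $F(z)=\pm|z|^4z$, and let $u$ be the solution from Theorem 1.

**Uniqueness in $L^4_tL^\infty_x$.** Let $v$ be a solution in this class. Then $F(v)\in L^1_tL^2_x$, so Duhamel's formula holds in $L^2$. On the common interval of existence,

$$
\|u(t)-v(t)\|_2\le C\Big|\int_0^t\big(\|u(t')\|_\infty^4+\|v(t')\|_\infty^4\big)\|u(t')-v(t')\|_2\,dt'\Big|.
$$

The weight is integrable, so Gronwall's inequality gives $v=u$.

**Functions of the form (2) lie in this class near $t=0$.** The phase has modulus one. By Theorem 1 with $F=0$, the function $e^{it\Delta}f$ is almost surely bounded near $t=0$. It remains to recall why $X^{s,b}\subset L^4_tL^\infty_x$ locally in time when $s,b>1/2$.

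Bourgain's Strichartz estimate [Bo] states that, for every $\varepsilon>0$,

$$
\|e^{it\Delta}P_j\phi\|_{L^4([-1,1]\times\mathbb T^2)}\le C_\varepsilon2^{\varepsilon j}\|P_j\phi\|_2 .
$$

Bernstein's inequality from $L^4_x$ to $L^\infty_x$ costs $2^{j/2}$. Summing in $j$ gives

$$
\|e^{it\Delta}\phi\|_{L^4([-1,1];L^\infty)}\le C_s\|\phi\|_{H^s}\qquad(s>1/2).
$$

By definition, an element of $X^{s,b}$ is (the restriction to a time interval of) a function

$$
D(t)=\int_{\mathbb R}e^{it\lambda}e^{it\Delta}\phi_\lambda\,d\lambda,\qquad\int_{\mathbb R}\langle\lambda\rangle^{2b}\|\phi_\lambda\|_{H^s}^2\,d\lambda<\infty .
$$

For $b>1/2$, the Cauchy–Schwarz inequality gives $\int\|\phi_\lambda\|_{H^s}\,d\lambda<\infty$. Minkowski's inequality then gives $D\in L^4_tL^\infty_x$.

Consequently, every solution $v$ of the form (2) equals $u$ near $t=0$. So $v$ has a jointly continuous representative there, and this converges uniformly to $f$ as $t\to0$.

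Finally, take any representative of $v$ that is continuous in $t$ for almost every $x$, such as the one given by convergence in the maximal norm in [EM]. Outside a single null set of $x$, it agrees with $u$ at all small rational times, and hence at all small times. It therefore converges to $f(x)$ for almost every $x$, which is the statement of [EM, Theorem 1.1]. ∎
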